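\documentclass[aps,prx,onecolumn,10pt]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{result}{Result}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Lv}{\mathcal{L}}
\newcommand{\Dv}{\mathcal{D}}
\newcommand{\Kv}{\mathcal{K}}
\newcommand{\Gv}{\mathcal{G}}
\newcommand{\Sv}{\mathcal{S}}
\newcommand{\rup}{\rho_{\uparrow}}
\newcommand{\rdn}{\rho_{\downarrow}}

\begin{document}

\title{General and measure-independent asymmetries of heating and cooling\\ in open quantum systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Heating and cooling between two temperatures proceed at different speeds. In open quantum systems this asymmetry has been established only for particular models and particular distances, often numerically. We prove that heating is initially ahead of cooling in every ergodic finite system weakly coupled to a bosonic bath, for any two temperatures, and simultaneously in all distances that obey data processing. Its initial rate of fidelity gain exceeds that of cooling by a factor larger than $T_H/T_C$, and this bound is optimal. The ordering holds at all times if the hot bath is hot enough. It holds at all times and all temperatures for qubits, for harmonic networks, for non-Markovian quantum Brownian motion at any coupling, and for a class of anharmonic traps in the classical overdamped limit. For equidistant quenches of a harmonic network, we find that the outcome depends on how the damping varies with frequency. The asymmetry originates in the additional noise of the hot bath. The spectral gap controls only the late stage, which we analyze with an exact identity for ladder systems.
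\end{abstract}

\maketitle

\section{Introduction}

Far from equilibrium, the time that a system needs to thermalize is not fixed by its initial distance to equilibrium. The Mpemba effect is the best known illustration~\cite{LuRaz}. Another one is the asymmetry between heating and cooling. Lapolla and Godec showed that a classical harmonic system warms up faster than it cools down after thermodynamically equidistant quenches~\cite{Lapolla}. This has since been proved for driven and for underdamped linear dynamics~\cite{Dieball23,Dieball26} and examined with information geometry~\cite{Bravetti}, while it can fail for multilevel systems and anharmonic potentials~\cite{VuHasegawa,Manikandan,Meibohm}. Ib\'a\~nez \emph{et al.} found, in theory and experiment, that a harmonically trapped colloid also heats faster between two fixed temperatures~\cite{Ibanez}.

The question was brought to open quantum systems by Tejero \emph{et al.}~\cite{Tejero}. Using the fidelity and the quantum Fisher information, they found faster heating for a qubit and, at selected parameter values, for a harmonic oscillator and a Brownian particle. They related it to the temperature dependence of the Liouvillian spectrum. The qubit was later studied through its entropy production~\cite{Tejero25} and on quantum processors~\cite{Dordyay}. Imparato~\cite{Imparato} then showed that cooling has the larger spectral gap at low temperatures in ladders with equal rates, and saw the same inversion numerically in an Ising chain. He concluded that the qubit and the oscillator appear to be exceptions.

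It is therefore unclear whether any part of the asymmetry is general, and how much of it depends on the chosen distance. In this paper we address both questions. We compare heating and cooling by asking whether one is a noisy image of the other, which orders them in all contractive distances at once. The tool is Blackwell's comparison of pairs of states~\cite{Blackwell,Torgersen}. Van Vu and Hayakawa used a special case of it, thermomajorization with respect to a single bath, to free the Mpemba effect from the choice of distance~\cite{VuHayakawa}. Here the two processes have different baths and different targets. Our main result is that, in this sense, every ergodic finite system coupled to a bosonic bath starts by heating faster than it cools, including those in which cooling eventually wins. We also identify broad classes in which the lead is never lost.

Sections~\ref{sec:frame} and \ref{sec:measures} introduce the dynamics and the comparison of states, and Sec.~\ref{sec:protocols} defines the protocols. The qubit is solved in Sec.~\ref{sec:qubit}. Section~\ref{sec:complex} treats harmonic networks, Brownian particles and arbitrary finite systems. Section~\ref{sec:spectral} examines the role of the spectrum, and Sec.~\ref{sec:concl} concludes. The longer proofs are given in two appendices.

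\section{Theoretical framework: A hot bath as a noisy cold bath}\label{sec:frame}

We set $\hbar=k_B=1$ and $\beta=1/T$. Weak coupling to a bosonic bath leads to the Liouvillian~\cite{Davies,Breuer}
\begin{equation}\label{eq:L}
\Lv_T=-i[H,\cdot\,]+\sum_\mu\gamma_\mu\left\{(n_\mu+1)\Dv[A_\mu]+n_\mu\Dv[A_\mu^\dagger]\right\},
\end{equation}
where $\Dv[A]\rho=A\rho A^\dagger-\frac12\{A^\dagger A,\rho\}$ and the Lamb shift is omitted. The jump operators satisfy $[H,A_\mu]=-\omega_\mu A_\mu$ with $\omega_\mu>0$. The couplings $\gamma_\mu>0$ do not depend on temperature, and $n_\mu=(e^{\beta\omega_\mu}-1)^{-1}$. The Gibbs state $\pi_T\propto e^{-\beta H}$ is stationary. Operators that commute with $H$ keep doing so under the evolution, and on them the first term of Eq.~\eqref{eq:L} vanishes.

We call a finite system \emph{ergodic} if only multiples of the identity commute with $H$ and with all $A_\mu$ and $A_\mu^\dagger$. Degenerate levels and arbitrary interactions are allowed.

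For two temperatures $0<T_C<T_H$, the difference
\begin{equation}\label{eq:K}
\Kv=\Lv_H-\Lv_C=\sum_\mu\gamma_\mu(n_\mu^H-n_\mu^C)\left(\Dv[A_\mu]+\Dv[A_\mu^\dagger]\right)
\end{equation}
is itself a Lindblad generator. A hot bath thus acts as a cold bath plus a source of noise. This is the generator form of the familiar description of thermal radiation as classical noise added to the vacuum~\cite{Glauber}.

\section{Quantum thermal kinematics: All measures of distance at once}\label{sec:measures}

For two pairs of states we write
\begin{equation}
(\rho',\sigma')\preceq(\rho,\sigma)
\end{equation}
if a single quantum channel $\Lambda$ gives $\Lambda\rho=\rho'$ and $\Lambda\sigma=\sigma'$. Then $D(\rho',\sigma')\le D(\rho,\sigma)$ for every $D$ that cannot increase under channels. Examples are the trace distance, the relative entropy and the Bures distance $D_B^2=2(1-F)$, where $F(\rho,\sigma)=\Tr\sqrt{\sqrt\rho\,\sigma\sqrt\rho}$ is the fidelity.

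We need two criteria for this order. The first is Blackwell's theorem~\cite{Blackwell,Torgersen}. For pairs of probability distributions, a stochastic map sending $(\rho,\sigma)$ to $(\rho',\sigma')$ exists if and only if
\begin{equation}\label{eq:blackwell}
\Tr(\sigma'-r\rho')_+\le\Tr(\sigma-r\rho)_+\qquad\text{for all }r\ge0.
\end{equation}
Here $Y_+$ is the positive part of $Y$, and the trace is a sum or an integral. The theorem covers density matrices whenever the two members of each pair commute, since one may measure in one common eigenbasis and prepare in the other.

The second criterion is elementary. In finite dimension, $(\rho',\sigma')\preceq(\rho,\sigma)$ holds if $\rho\neq\sigma$ and
\begin{equation}\label{eq:small}
2\|\sigma'-\rho'\|_\infty\le\lambda_{\min}(\sigma')\,\|\sigma-\rho\|_1 .
\end{equation}
To see this, let $Z=\mathrm{sgn}(\sigma-\rho)$ and $O=(Z-\Tr Z\sigma)/\|\sigma-\rho\|_1$, so that $\Tr O\sigma=0$ and $\Tr O\rho=-1$. Measure $O$ and, on outcome $o$, prepare $\sigma'+o(\sigma'-\rho')$. This is a state because $|o|\le2/\|\sigma-\rho\|_1$. By symmetry, $\lambda_{\min}(\rho')$ may be used in Eq.~\eqref{eq:small} instead.

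We also use the degree of completion of Refs.~\cite{Ibanez,Tejero}, $\varphi(t)=\int_0^tv\,ds\big/\int_0^{t_f}v\,ds$, where $v$ is the speed in the Bures metric and $t_f\le\infty$.

\section{Heating and cooling protocols}\label{sec:protocols}

\subsection{Three-temperature protocol}

As in Ref.~\cite{Tejero}, we take $T_C<T_W<T_H$ with $F(\pi_C,\pi_W)=F(\pi_H,\pi_W)$. The \emph{forward} protocol compares the quenches $T_C\to T_W$ and $T_H\to T_W$. The \emph{backward} protocol compares $T_W\to T_H$ and $T_W\to T_C$. The process with the higher fidelity to its own target is ahead.

\subsection{Two-temperature protocol}

Here $T_C<T_H$ are arbitrary, and the heated and cooled states are
\begin{equation}
\rup(t)=e^{t\Lv_H}\pi_C,\qquad\rdn(t)=e^{t\Lv_C}\pi_H .
\end{equation}
We say that \emph{heating dominates} at time $t$ if
\begin{equation}\label{eq:dom}
\big(\rup(t),\pi_H\big)\preceq\big(\pi_C,\rdn(t)\big).
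\end{equation}
Both pairs equal $(\pi_C,\pi_H)$ at $t=0$. Equation~\eqref{eq:dom} gives $D(\rup,\pi_H)\le D(\pi_C,\rdn)$ for every contractive $D$. In particular, heating is at least as close to its target as cooling in the Bures and trace distances. For an asymmetric $D$, the order of the arguments is the one that makes the two curves start from the same value.

The left pair in Eq.~\eqref{eq:dom} is $e^{t\Lv_H}$ applied to $(\pi_C,\pi_H)$, and the right pair is $e^{t\Lv_C}$ applied to the same two states. The question is therefore which bath erases the difference between them faster.

\section{A simple case: Thermal qubit}\label{sec:qubit}

The excited population of a qubit relaxes at the rate $\Gamma_T=\gamma(2n+1)$ to $p_T=(1-\gamma/\Gamma_T)/2$. Put $\eta_T=e^{-\Gamma_Tt}$ and $\Delta=p_H-p_C$. Consider the map that removes coherences and transforms the excited population as
\begin{equation}\label{eq:qubit}
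x\mapsto p_C+(1-\eta_H)\Delta+\frac{\eta_H}{\eta_C}(x-p_C).
\end{equation}
It sends $p_C$ to the population of $\rup(t)$, and the population $p_C+\eta_C\Delta$ of $\rdn(t)$ to $p_H$.

This map is a channel if it sends $[0,1]$ into itself. The image of $0$ is nonnegative because $\eta_H\le\eta_C$. The image of $1$ is at most $1$ if
\begin{equation}
(1-p_C)(1-\eta_H^\theta)\ge(1-\eta_H)\Delta,\qquad\theta=1-\Gamma_C/\Gamma_H .
\end{equation}
This holds because $1-p_C\ge1/2$, $1-\eta_H^\theta\ge\theta(1-\eta_H)$ and $\Delta=\gamma\theta/2\Gamma_C\le\theta/2$. Heating therefore dominates at all times. The qubit asymmetry known for particular measures~\cite{Tejero,Imparato} holds for all contractive distances.

\section{Increasing complexity}\label{sec:complex}

\subsection{Quantum harmonic networks}

Consider finitely many normal modes with frequencies $\omega_k$, jump operators $a_k$ and damping rates $\gamma_k$. A thermal mode stays thermal, and its occupation differs from that of the bath by an amount proportional to $\eta_k=e^{-\gamma_kt}$. With $\Delta_k=n_k^H-n_k^C$, the occupations of $\rup$ and $\rdn$ are $n_k^H-\eta_k\Delta_k$ and $n_k^C+\eta_k\Delta_k$.

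Let $\Lambda_t$ be a random Gaussian displacement that adds $(1-\eta_k)\Delta_k$ quanta to mode $k$. It maps thermal states to thermal states, so that $\Lambda_t\pi_C=\rup(t)$ and $\Lambda_t\rdn(t)=\pi_H$. Taking tensor products with Eq.~\eqref{eq:qubit} gives our first result.

\begin{result}\label{res:net}
For any finite collection of independently damped qubits and normal modes, heating dominates for all $t\ge0$ and all $T_C<T_H$.
\end{result}

To obtain strict inequalities and to treat the three-temperature protocol, we use $\Sv=-\ln F$, which is additive over modes. For two thermal modes with occupations $n=\sinh^2z$ and $w=\sinh^2z_w$, summing the geometric series gives $\Sv=f(n,w)=\ln\cosh(z-z_w)$. Since $n-w=\sinh(z-z_w)\sinh(z+z_w)$,
\begin{equation}
\partial_nf=(n-w)\,g(n),\qquad g(n)=\frac{2}{\sinh2z\,(\sinh2z+\sinh2z_w)} .
\end{equation}
Hence $f(w+\eta\delta,w)=\eta^2\delta^2\int_0^1u\,g(w+u\eta\delta)\,du$. The function $g$ is strictly decreasing, so for $0<\eta<1$
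\begin{equation}\label{eq:sep}
\frac{f(w+\eta\delta,w)}{f(w+\delta,w)}\;
\begin{cases}<\eta^2&\text{for heating }(\delta<0),\\ >\eta^2&\text{for cooling }(\delta>0).\end{cases}
\end{equation}
In the two-temperature protocol this gives $\Sv_\uparrow<\sum_k\eta_k^2f(n_k^C,n_k^H)<\Sv_\downarrow$ for all $t>0$.

When all the $\gamma_k$ are equal, and in particular for one oscillator, the degree of completion is ordered too. The Bures speed obeys $v^2=\sum_k\dot z_k^2=\frac14\gamma^2e^{-2\gamma t}\sum_k\Delta_k^2/[n_k(t)(n_k(t)+1)]$. The last sum decreases during heating and increases during cooling, so $v_\uparrow/v_\downarrow$ is strictly decreasing. The normalized speeds then cross exactly once, and $\varphi_\uparrow(t)>\varphi_\downarrow(t)$ for $0<t<t_f$.

The three-temperature protocol is more delicate, because equidistance of the network does not imply equidistance of each mode.

\begin{result}\label{res:three}
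Take any equidistant temperatures $T_C<T_W<T_H$ for a harmonic network.
\begin{enumerate}
\item[(a)] Heating is strictly ahead for all $t>0$ in the forward protocol if $\gamma_k$ is nonincreasing in $\omega_k$, and in the backward protocol if $\gamma_k$ is nondecreasing in $\omega_k$.
\item[(b)] In either protocol, heating is ahead at all times for every choice of damping rates if and only if all frequencies coincide.
\end{enumerate}
\end{result}

\begin{proof}
Let $c_k=f(n_k^C,n_k^W)$ and $h_k=f(n_k^H,n_k^W)$. Equidistance means $\sum_k(h_k-c_k)=0$. From $dz/d\beta=-\omega/[4\sinh(\beta\omega/2)]$, the sign of $h_k-c_k$ is that of $R(\omega_k)-1$, where
\begin{equation}
R(\omega)=\frac{z_H-z_W}{z_W-z_C}=\int_{\beta_H}^{\beta_W}\frac{\sinh(\beta_W\omega/2)}{\sinh(\beta\omega/2)}\,d\beta\bigg/\int_{\beta_W}^{\beta_C}\frac{\sinh(\beta_W\omega/2)}{\sinh(\beta\omega/2)}\,d\beta .
\end{equation}
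Because $x\coth x$ is increasing, the integrand increases with $\omega$ for $\beta<\beta_W$ and decreases for $\beta>\beta_W$. Thus $R$ is strictly increasing, and $h_k-c_k$ changes sign at most once, from negative to positive, as the frequency grows. Equation~\eqref{eq:sep} gives
\begin{equation}\label{eq:three}
\Sv_{\rm cool}-\Sv_{\rm heat}>\pm\sum_k\eta_k^2(h_k-c_k),
\end{equation}
with the upper sign for the forward protocol and the lower sign for the backward one. We may replace $\eta_k^2$ by $\eta_k^2-\eta_*^2$ for any constant $\eta_*$. Under the hypotheses of (a), choosing $\eta_*$ at the change of sign makes every term on the right nonnegative.

If all frequencies coincide, then $h_k=c_k$ for every $k$, and the right side vanishes for any rates. Otherwise $h_k<c_k$ at the lowest frequency and $h_k>c_k$ at the highest. Fix $t$, and let $\gamma_kt\to0$ at the lowest frequency and $\gamma_kt\to\infty$ at all others. In the forward protocol, $\Sv_{\rm cool}-\Sv_{\rm heat}$ then tends to the sum of $h_k-c_k$ over the lowest modes, which is negative. For the backward protocol, do the same with the highest frequency.
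\end{proof}

Frequency-independent damping satisfies both conditions in (a). The reversal in (b) is a quantum effect. In the classical limit $R$ does not depend on $\omega$, in agreement with the universality proved for classical linear systems~\cite{Dieball23,Dieball26}.

\subsection{Quantum Brownian particle in a trap}

Reference~\cite{Tejero} describes a harmonically trapped particle with an approximate Lindblad equation. We work instead with the underlying Hamiltonian~\cite{Caldeira}. We allow any Hamiltonian that is quadratic in the canonical coordinates $\mathbf R$ of one or several particles and in the bath modes $b_j$. The coupling may be strong and the coefficients may depend on time. At $t=0$ the system is attached to a bath with thermal occupations $n_j$, and $\Phi_t^T$ denotes the exact reduced evolution.

The Heisenberg equations are linear and do not contain the temperature, so
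\begin{equation}
\mathbf R(t)=M(t)\mathbf R(0)+\sum_j\left[\mathbf y_j(t)b_j+\mathbf y_j^*(t)b_j^\dagger\right].
\end{equation}
For any initial state, Gaussian or not, the characteristic function $\chi_t(\mathbf k)=\langle e^{i\mathbf k\cdot\mathbf R(t)}\rangle$ is then
\begin{equation}
\chi_t^T(\mathbf k)=\chi_0(M^{\mathsf T}\mathbf k)\exp\Big[-\sum_j\big(n_j+\tfrac12\big)|\mathbf k\cdot\mathbf y_j|^2\Big].
\end{equation}
For a continuum of modes the sum becomes an integral, which we assume to converge. Raising the temperature multiplies $\chi_t$ by $\exp[-\sum_j(n_j^H-n_j^C)|\mathbf k\cdot\mathbf y_j|^2]$. This factor is the characteristic function of a classical Gaussian displacement $\Lambda_t$, and so $\Phi_t^H=\Lambda_t\Phi_t^C$. Such factorizations are standard for Gaussian channels~\cite{Giovannetti}. Here it has the following consequence.

\begin{result}\label{res:exact}
Let $\sigma_C$ and $\sigma_H$ be any two preparations, for instance the reduced equilibrium states at $T_C$ and $T_H$. For every coupling strength, spectral density and time,
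\begin{equation}
\big(\Phi_t^H\sigma_C,\Phi_t^H\sigma_H\big)\preceq\big(\Phi_t^C\sigma_C,\Phi_t^C\sigma_H\big).
\end{equation}
\end{result}

At finite coupling, attaching a bath disturbs even a sample prepared at the bath temperature. The targets in Eq.~\eqref{eq:dom} are accordingly replaced by the unquenched control samples $\Phi_t^H\sigma_H$ and $\Phi_t^C\sigma_C$. Memory effects may make both relaxation curves oscillate, but they never put cooling ahead.

Linearity is not essential, at least in the classical limit of strong friction. There the position density obeys
\begin{equation}\label{eq:smol}
\partial_t\rho=\partial_x\left(V'\rho+T\partial_x\rho\right).
\end{equation}

\begin{result}\label{res:anh}
Let $V$ be smooth, even, convex and nonconstant, with $V''$ nondecreasing for $x\ge0$. Under Eq.~\eqref{eq:smol}, heating dominates for all $t\ge0$ and all $T_C<T_H$.
\end{result}

The proof is given in Appendix~\ref{app:anh}. The class contains $ax^2+bx^4$ with $a,b>0$ and all even powers $x^{2l}$. The two-temperature asymmetry, proved for harmonic traps in Ref.~\cite{Ibanez}, thus extends to steep traps, where its three-temperature counterpart is known to fail~\cite{Meibohm}.

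\subsection{Arbitrary finite systems}

We now drop all assumptions of solvability. Let $\mathcal V$ be the real space of traceless Hermitian operators that commute with $H$, with the Hilbert--Schmidt product and norm $\|\cdot\|_2$. On operators commuting with $H$, the rescaled generator $\Gv_\beta=\beta\Lv_{1/\beta}$ is analytic at $\beta=0$, where
\begin{equation}
\Gv_0=\sum_\mu\frac{\gamma_\mu}{\omega_\mu}\left(\Dv[A_\mu]+\Dv[A_\mu^\dagger]\right).
\end{equation}
The identity $(\Dv[A]+\Dv[A^\dagger])Y=-\frac12([A^\dagger,[A,Y]]+[A,[A^\dagger,Y]])$ shows that $\Gv_0$ is self-adjoint. For an ergodic system it is negative definite on $\mathcal V$.

\begin{result}\label{res:main}
Consider any ergodic system of finite dimension $d\ge2$ evolving under Eq.~\eqref{eq:L}.
\begin{enumerate}
\item[(a)] For all $T_C<T_H$ there is $t_*>0$ such that heating dominates for $0\le t\le t_*$.
\item[(b)] Let $F_\uparrow=F(\rup,\pi_H)$ and $F_\downarrow=F(\rdn,\pi_C)$, and let $\omega_{\min}$ be the smallest $\omega_\mu$. Then
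\begin{equation}\label{eq:ratio}
\frac{\dot F_\uparrow(0)}{\dot F_\downarrow(0)}\ge\frac{\sinh(\omega_{\min}/2T_C)}{\sinh(\omega_{\min}/2T_H)}>\frac{T_H}{T_C}.
\end{equation}
The first inequality is an equality when all the $\omega_\mu$ coincide.
\item[(c)] For every $T_C$ there is $T_1$ such that, if $T_H\ge T_1$, heating dominates for all $t\ge0$.
\item[(d)] Suppose that the slowest mode of $\Gv_0$ in $\mathcal V$ is nondegenerate and not orthogonal to $H$. Then there is $T_2$ such that $F_\uparrow(t)>F_\downarrow(t)$ for all $t>0$ whenever $T_2\le T_C<T_H$.
\end{enumerate}
\end{result}

We begin with a strict contraction property of the noise. Let $\Gv=\sum_\mu g_\mu(\Dv[A_\mu]+\Dv[A_\mu^\dagger])$ with all $g_\mu>0$. Let $m=\pi_H-r\pi_C$ with $0\le\beta_H<\beta_C$. Let $\Pi\ne0,1$ be a projector that commutes with $H$, with $\Pi^\perp=1-\Pi$, such that $m_+=\Pi m$ and $m_-=-\Pi^\perp m$ are positive semidefinite. We claim that
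\begin{equation}\label{eq:strict}
\Tr(\Pi\,\Gv m)<0 .
\end{equation}

Indeed, for any operator $A$,
\begin{equation}
\Tr(\Pi\,\Dv[A]m)=-\|\Pi^\perp Am_+^{1/2}\|_2^2-\|\Pi Am_-^{1/2}\|_2^2 .
\end{equation}
Suppose that this vanishes for both $A_\mu$ and $A_\mu^\dagger$. Then $B=\Pi^\perp A_\mu\Pi$ satisfies $Bm=0$ and $B^\dagger m=0$, so it acts within the kernel of $m$. That kernel contains at most one energy level, since $\pi_H/\pi_C$ is a strictly increasing function of the energy. But $B$ lowers the energy by $\omega_\mu>0$, and hence $B=0$. In the same way $\Pi^\perp A_\mu^\dagger\Pi=0$. If this happened for all $\mu$, then $\Pi$ would commute with all jump operators, contradicting ergodicity.

\begin{proof}[Proof of (a)]
The states $\rup$ and $\rdn$ commute with $H$, and therefore with their targets, so Eq.~\eqref{eq:blackwell} applies. With $m_T(t)=e^{t\Lv_T}m$, heating dominates if and only if
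\begin{equation}\label{eq:goal}
\Tr m_H(t)_+\le\Tr m_C(t)_+\qquad\text{for all }r\ge0 .
\end{equation}
If $m_H(t)$ is semidefinite, the left side is $(1-r)_+$ and the inequality holds. Otherwise $m$ is also indefinite, which confines $r$ between the extreme eigenvalues of $\pi_H/\pi_C$.

Suppose that Eq.~\eqref{eq:goal} fails along a sequence $(t_i,r_i)$ with $t_i\to0$. Let $\Pi_i$ project onto the positive part of $m_H(t_i)$. Then
\begin{equation}
0<\Tr\Pi_i[m_H(t_i)-m_C(t_i)]=t_i\Tr(\Pi_i\Kv m)+O(t_i^2),
\end{equation}
where $m$ is evaluated at $r_i$. Along a subsequence, $r_i$ and $\Pi_i$ converge. The limits meet the hypotheses of Eq.~\eqref{eq:strict} and give $\Tr(\Pi\Kv m)\ge0$, a contradiction.
\end{proof}

\begin{proof}[Proof of (b)]
Let $P_i$ be the projector onto the level $E_i$, and let $p_i$ and $q_i$ be the eigenvalues of $\pi_C$ and $\pi_H$ on it. Put $u_i=\sqrt{q_i/p_i}$. For $E_i>E_j$ define $w_{ij}=\sum_\mu\gamma_\mu(n_\mu^H-n_\mu^C)\|P_jA_\mu P_i\|_2^2$. For functions $a$ and $b$ of $H$,
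\begin{equation}
\Tr(a\,\Kv b)=-\sum_{E_i>E_j}w_{ij}(a_i-a_j)(b_i-b_j).
\end{equation}
Stationarity of the Gibbs states gives $\dot\rho_\uparrow(0)=\Kv\pi_C$ and $\dot\rho_\downarrow(0)=-\Kv\pi_H$. For commuting states $F=\Tr\sqrt{\rho\pi}$, and so
\begin{align}
\dot F_\uparrow(0)&=\tfrac12\Tr(u\,\Kv\pi_C)=\tfrac12\sum_{E_i>E_j}w_{ij}(u_i-u_j)(p_j-p_i),\\
\dot F_\downarrow(0)&=-\tfrac12\Tr(u^{-1}\Kv\pi_H)=\tfrac12\sum_{E_i>E_j}w_{ij}(u_i-u_j)\frac{q_j-q_i}{u_iu_j}.
\end{align}
All terms with $w_{ij}\neq0$ are positive. With $\omega=E_i-E_j$, the ratio of corresponding terms is
\begin{equation}
\frac{(p_j-p_i)/\sqrt{p_ip_j}}{(q_j-q_i)/\sqrt{q_iq_j}}=\frac{\sinh(\beta_C\omega/2)}{\sinh(\beta_H\omega/2)} .
\end{equation}
This increases strictly with $\omega$ and tends to $T_H/T_C$ as $\omega\to0$.
\end{proof}

Parts (c) and (d) are proved in Appendix~\ref{app:hot}. The bound in Eq.~\eqref{eq:ratio} involves neither the couplings nor the dimension. The factor $T_H/T_C$ cannot be improved, as a qubit with $\omega\to0$ shows.

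\section{Spectral analysis}\label{sec:spectral}

Reference~\cite{Tejero} attributes the asymmetry to a spreading of the spectrum with temperature, computed in a truncated Fock basis. For the untruncated oscillator this cannot be the mechanism. Its eigenvalues are $i\omega(j-l)-\gamma(j+l)/2$, with $j,l=0,1,\dots$, at every temperature~\cite{Briegel}, and yet Result~\ref{res:net} holds. The spectrum does decide the late stage of a finite system, which we now analyze for ladders.

Take levels $0,\dots,N$ with spacing $\omega$. The transition $k\to k-1$ has rate $(n+1)\gamma_k$, and its reverse has rate $n\gamma_k$, with all $\gamma_k>0$. The tails $d_k=\sum_{l\ge k}(\rho-\pi_T)_{ll}$ obey
\begin{equation}
\dot d_k=\gamma_k\left[nd_{k-1}+(n+1)d_{k+1}-(2n+1)d_k\right],\qquad d_0=d_{N+1}=0 .
\end{equation}
Setting $d_k=[n/(n+1)]^{k/2}f_ke^{-\lambda t}$ and $c=\sqrt{n(n+1)}$ gives
\begin{equation}\label{eq:eig}
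(2n+1)f_k-c(f_{k-1}+f_{k+1})=\lambda f_k/\gamma_k .
\end{equation}
This is the eigenvalue problem of a symmetric tridiagonal matrix $J$, acting on $f_k/\sqrt{\gamma_k}$, with $J_{kk}=(2n+1)\gamma_k$ and $J_{k,k+1}=-c\sqrt{\gamma_k\gamma_{k+1}}$. By the Perron--Frobenius theorem, its lowest eigenvalue $\lambda(n)$ is simple and has $f_k>0$. The same is true of the limit of $J/n$ as $n\to\infty$. The energy of a mode is $\omega\sum_kd_k$, so every ladder meets the hypothesis of Result~\ref{res:main}(d).

After a thermal quench, all $d_k(0)$ have the same sign. The slowest mode is therefore always excited, and the distance to the target is asymptotic to a positive multiple of $e^{-\lambda t}$. By Eq.~\eqref{eq:small}, heating dominates at late times if $\lambda(n_H)>\lambda(n_C)$. If $\lambda(n_H)<\lambda(n_C)$, then Eq.~\eqref{eq:dom} is reversed at late times.

\begin{result}\label{res:ladder}
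For a ladder, the gap of the population dynamics satisfies
\begin{equation}\label{eq:virial}
c\,\frac{d\lambda}{dn}\sum_{k=1}^N\frac{f_k^2}{\gamma_k}=c(N+1)f_N^2+\lambda\sum_{k=1}^{N-1}\left(\frac{k}{\gamma_k}-\frac{k+1}{\gamma_{k+1}}\right)f_kf_{k+1}.
\end{equation}
If $\gamma_k/k$ is nondecreasing, heating dominates at both early and late times for all $T_C<T_H$. If instead $\gamma_1=\min_k\gamma_k$ and $(3n_H+1)\gamma_2<2\gamma_1$, cooling dominates at late times for all sufficiently low $T_C$.
\end{result}

\begin{proof}
By the Hellmann--Feynman theorem, the left side of Eq.~\eqref{eq:virial} equals $2c\sum f_k^2-(2n+1)\sum f_kf_{k+1}$. Multiply Eq.~\eqref{eq:eig} by $k(f_{k+1}-f_{k-1})$ and sum over $k$. Its left side gives
\begin{equation}
2c\sum f_k^2-(2n+1)\sum f_kf_{k+1}-c(N+1)f_N^2,
\end{equation}
and its right side gives the last term of Eq.~\eqref{eq:virial}. This proves the identity. If $\gamma_k/k$ is nondecreasing, the identity gives $d\lambda/dn>0$, which settles late times. Early times are covered by Result~\ref{res:main}(a).

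For the last claim, the leading $2\times2$ minor of $J-\gamma_1$ is $n\gamma_1[(3n+1)\gamma_2-2\gamma_1]$. It is negative at $n_H$, so $\lambda(n_H)<\gamma_1$. On the other hand, $\lambda(n_C)\to\min_k\gamma_k=\gamma_1$ as $T_C\to0$.
\end{proof}

The oscillator, $\gamma_k=\gamma k$, is the borderline case. The sum on the right of Eq.~\eqref{eq:virial} vanishes, and the temperature dependence of the truncated gap comes entirely from the boundary term. Equal rates lie on the other side and give the inversion found in Ref.~\cite{Imparato}. Discreteness alone therefore does not force that inversion.

A spin $j\ge1$ with jump operator $J_-$ has $\gamma_k=\gamma k(2j+1-k)$. The second condition of Result~\ref{res:ladder} then reads
\begin{equation}
n_H<\frac{1}{3(2j-1)} .
\end{equation}
In this range, and for low enough $T_C$, the spin first heats faster and is later overtaken by cooling, with both orderings holding in every contractive distance. The restriction to early times in Result~\ref{res:main}(a) thus cannot be removed, even for three levels.

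\section{Conclusions}\label{sec:concl}

We have shown that the asymmetry between heating and cooling has a general part, which depends neither on the model nor on the distance. In every ergodic finite system weakly coupled to a bosonic bath, heating dominates at first, and it gains fidelity more than $T_H/T_C$ times as fast as cooling. It dominates at all times when the hot bath is hot enough. At arbitrary temperatures it does so for qubits, harmonic networks, exact quantum Brownian motion, and overdamped classical particles in stiffening traps. The common cause is that a hot bath acts as a cold bath with added noise. Equidistant quenches are less robust, since two modes of different frequency suffice to reverse them.

The thresholds $t_*$, $T_1$ and $T_2$ in Result~\ref{res:main} depend on the system, and we have not estimated them. We have also not determined whether ladders with nondecreasing $\gamma_k/k$ remain ordered at intermediate times, nor whether Result~\ref{res:anh} extends to the quantum regime. The bound in Eq.~\eqref{eq:ratio} requires only level populations shortly after a quench, so it can be tested on multilevel devices with the methods already applied to a qubit~\cite{Dordyay}.

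\appendix

\section{Anharmonic traps}\label{app:anh}

We prove Result~\ref{res:anh}. All densities are even, so we restrict them to $x\ge0$. We first place a reflecting wall at a point $\ell$ with $V'(\ell)>0$ and normalize the densities on $[0,\ell]$. They are then positive, continuous for $t\ge0$ and smooth for $t>0$. Let $\kappa=T_H/T_C$. The idea of bounding the slope of a transport map by a maximum principle comes from Caffarelli's contraction theorem and its heat-flow version~\cite{Caffarelli,KimMilman}.

\emph{The transport map.} The ratio $U=\rup/\pi_H$ solves $\partial_tU=T_HU''-V'U'$ with Neumann conditions. It is initially nonincreasing in $x$ and remains so, because one-dimensional reflected diffusions preserve monotonicity. The heating current $I=-V'\rup-T_H\rup'=-T_H\pi_HU'$ is thus nonnegative. Define $X(t,x)$ by
\begin{equation}
\int_{X}^\ell\rup(t,x')\,dx'=\int_x^\ell\pi_C(x')\,dx'\equiv a(x).
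\end{equation}
Then $X(0,x)=x$ and $\partial_tX=I(X)/\rup(X)\ge0$, so that $X\ge x$. The slope $y=\partial_xX$ satisfies $\rup(X)\,y=\pi_C(x)$. Using the logarithmic derivative of this relation to eliminate $\rup'/\rup$, we find
\begin{align}
\partial_tX&=T_H\frac{y'}{y^2}+\kappa\frac{V'(x)}{y}-V'(X),\label{eq:X}\\
\partial_ty&=T_H\left(\frac{y'}{y^2}\right)'-\kappa V'(x)\frac{y'}{y^2}+\kappa\frac{V''(x)}{y}-V''(X)\,y .\label{eq:y}
\end{align}
Both endpoints are fixed by $X$. For $t>0$, Eq.~\eqref{eq:X} therefore gives $y'=0$ at $x=0$, and $T_Hy'/y^2=V'(\ell)(1-\kappa/y)$ at $x=\ell$.

\emph{The bound $y\le\sqrt\kappa$.} Fix a finite time interval, and take $\epsilon>0$ so small that $\vartheta(t)=\sqrt\kappa+\epsilon(1+t)<\kappa$ on it. Initially $y=1<\vartheta$. Suppose that $y$ first reaches $\vartheta$ at $(t_0,x_0)$, so that $\partial_ty\ge\epsilon$ there. The point $x_0$ cannot be $\ell$, where the boundary condition would give $y'<0$. Hence $y'=0$ and $y''\le0$ at $x_0$. Since $V''(X)\ge V''(x_0)\ge0$, Eq.~\eqref{eq:y} gives $\partial_ty\le V''(x_0)(\kappa/y-y)\le0$, a contradiction. Letting $\epsilon\to0$ proves the bound.

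\emph{Comparison with cooling.} Define the tails $B(t,x)=\int_x^\ell\rdn$ and $b(t,x)=\int_{X(t,x)}^\ell\pi_H$. The first one solves $\partial_tB=T_CB''+V'B'$. For the second,
\begin{align}
\partial_tb-T_Cb''-V'b'&=-\pi_H(X)\left[\partial_tX-T_Cy'-V'(x)y+\frac{y^2}{\kappa}V'(X)\right]\nonumber\\
&=-\pi_H(X)\left(1-\frac{y^2}{\kappa}\right)\partial_tX\le0,
\end{align}
where Eq.~\eqref{eq:X} was used in the second line. The two tails have the same initial and boundary values, so $b\le B$ by the parabolic comparison principle. Since $\pi_H/\rup$ is nondecreasing, the positive part of $\pi_H-r\rup$ is supported on a tail. Consequently
\begin{equation}
\int(\pi_H-r\rup)_+=\max_x(b-ra)\le\max_x(B-ra)\le\int(\rdn-r\pi_C)_+ ,
\end{equation}
which is Eq.~\eqref{eq:blackwell}.

Finally, let $\ell\to\infty$. The truncated Gibbs densities converge in $L^1$. The reflected and free diffusions agree until the wall is reached, and the probability of reaching it by time $t$ tends to zero. All four densities therefore converge in $L^1$, and the inequality persists. \hfill$\square$

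\section{Finite systems at high temperature}\label{app:hot}

\emph{Proof of Result~\ref{res:main}(c).} Fix $T_C$ and let $s=T_Ht$. We claim that there are $c,s_0>0$ such that, for all large $T_H$ and whenever $m_H(t)$ is indefinite,
\begin{equation}\label{eq:drop}
\Tr m_H(t)_+\le\Tr m_+-c\min(s,s_0).
\end{equation}
It suffices to treat $s\le s_0$. Indeed, $\Tr m_H(t)_+$ is nonincreasing in $t$, and an indefinite $m_H(t)$ was indefinite at all earlier times.

If the claim failed, there would be sequences $T_H\to\infty$ and $0<s_i\to0$ with $\Tr m_H(t_i)_+>\Tr m_+-s_i/i$. The corresponding $r_i$ are bounded by $1/\lambda_{\min}(\pi_C)$. Let $\Pi_i$ project onto the positive part of $m_H(t_i)$. Then
\begin{equation}
\Tr m_H(t_i)_+\le\Tr m_++s_i\Tr(\Pi_i\Gv_{\beta_H}m)+O(s_i^2).
\end{equation}
A convergent subsequence gives $\Tr(\Pi\Gv_0m)\ge0$, contradicting Eq.~\eqref{eq:strict} at $\beta_H=0$. This proves Eq.~\eqref{eq:drop}.

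For the same bounded range of $r$, we have $\Tr m_C(t)_+\ge\Tr m_+-Ct$ with $C$ independent of $T_H$. Hence Eq.~\eqref{eq:goal} holds for $t\le t_1=cs_0/C$ as soon as $cT_H\ge C$.

For $t\ge t_1$, let $\delta_0=\pi_H-\pi_C\in\mathcal V$. Because $\Gv_0$ is negative definite on $\mathcal V$, there is $c'>0$ with $\|\rup-\pi_H\|_2\le e^{-c'T_Ht}\|\delta_0\|_2$ for large $T_H$. Also $\|\rdn-\pi_C\|_2\ge e^{-\|\Lv_C\|t}\|\delta_0\|_2$. Since $\lambda_{\min}(\pi_H)\to1/d$, Eq.~\eqref{eq:small} holds for all $t\ge t_1$ once $T_H$ is large enough. \hfill$\square$

\emph{Proof of Result~\ref{res:main}(d).} We interpolate the temperature of the bath. For $\beta_H\le\beta\le\beta_C$ and $s\ge0$, define
\begin{equation}
p=e^{s\Gv_\beta}\pi_C,\qquad\delta=e^{s\Gv_\beta}\delta_0,\qquad\Psi(\beta,s)=1-F(p,p+\delta).
\end{equation}
Then $\Psi(\beta_H,t/\beta_H)=1-F_\uparrow(t)$ and $\Psi(\beta_C,t/\beta_C)=1-F_\downarrow(t)$. Below, $\beta_C$ is small, and $c$ and $C$ denote positive constants independent of $s$, $\beta$, $\beta_H$ and $\beta_C$.

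The semigroup is uniformly bounded and fixes $\pi_{1/\beta}$. Therefore $p-\openone/d$, $\delta$ and $\partial_sp$ are all $O(\beta_C)$, and Duhamel's formula gives $\|\partial_\beta p\|_2\le Cs$.

The slowest eigenvalue $-\lambda_\beta$ of $\Gv_\beta$ on $\mathcal V$ stays simple and isolated for small $\beta$, so $\|e^{s\Gv_\beta}\|_{\mathcal V}\le Ce^{-\lambda_\beta s}$. As $\beta_C\to0$, the operator $\delta_0/(\beta_C-\beta_H)$ tends to $(H-\Tr H/d)/d$, which overlaps the slowest mode by hypothesis. Thus $\|\delta\|_2\ge ce^{-\lambda_\beta s}\|\delta_0\|_2$. A second use of Duhamel's formula gives
\begin{equation}
\|\partial_\beta\delta\|_2\le Cse^{-\lambda_\beta s}\|\delta_0\|_2\le C's\|\delta\|_2 .
\end{equation}

The fidelity is smooth on positive definite states, and $1-F(p,p+\delta)$ vanishes to second order at $\delta=0$. We can therefore write $\Psi=Q_{p,\delta}(\delta,\delta)$, where the quadratic form $Q$ depends smoothly on $(p,\delta)$ and equals $\frac d8\|\cdot\|_2^2$ at $(\openone/d,0)$. The estimates above yield
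\begin{equation}
\partial_s\Psi=\tfrac d4\Tr(\delta\,\Gv_0\delta)+O(\beta_C)\|\delta\|_2^2\le-c\|\delta\|_2^2,\qquad|\partial_\beta\Psi|\le Cs\|\delta\|_2^2 .
\end{equation}
At fixed $t>0$, with $s=t/\beta$,
\begin{equation}
\frac{d}{d\beta}\Psi(\beta,t/\beta)=\partial_\beta\Psi-\frac s\beta\,\partial_s\Psi\ge s\left(\frac c\beta-C\right)\|\delta\|_2^2 ,
\end{equation}
which is positive if $\beta_C<c/C$. Integrating from $\beta_H$ to $\beta_C$ gives $F_\uparrow(t)>F_\downarrow(t)$. \hfill$\square$

\end{document}
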